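# Optimal $L^p$ Hardy weights always exist, and their asymptotics can be prescribed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every subcritical $L^p$ energy in three classes has an optimal Hardy weight: Sobolev–Bregman forms on infinite graphs, $p$-Schrödinger forms on infinite graphs, and $p$-Schrödinger forms on noncompact manifolds. No condition is imposed on the geometry or on the sign or size of the potential. We also determine all possible asymptotics: a weight is asymptotic to an optimal one if and only if its Hardy constant at infinity is one. Moreover, every sharp Hardy inequality without an extremal becomes optimal after adding a nonnegative lower-order term. The main tool is a nonlinear localization inequality that does not involve the potential.

## 1. Introduction

### Setting

Fix $1<p<\infty$, let $p'=p/(p-1)$, and write $t^{\langle a\rangle}=|t|^a\operatorname{sgn}t$.

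A *graph* is a countably infinite set $X$ with a symmetric kernel $k\ge0$ that vanishes on the diagonal and satisfies $\deg x=\sum_yk(x,y)<\infty$. Its edges are the pairs $e=\{x,y\}$ with $k_e=k(x,y)>0$, and $\nabla u=u(x)-u(y)$. Graphs are connected but need not be locally finite. Put $\Delta_qu(x)=\sum_yk(x,y)(u(x)-u(y))^{\langle q-1\rangle}$. We treat three kinds of energy.

**(B)** The Sobolev–Bregman form on a graph, with any $V:X\to\mathbb R$:
$$Q(u)=\sum_ek_e\,\nabla u\,\nabla\big(u^{\langle p-1\rangle}\big)+\sum_XV|u|^p .$$

**(S)** The Sobolev form on a graph, with any $V:X\to\mathbb R$:
$$Q(u)=\sum_ek_e|\nabla u|^p+\sum_XV|u|^p .$$

**(M)** The form $Q(u)=\int_X(|\nabla u|^p+V|u|^p)$ with any real $V\in L^\infty_{\rm loc}$. Here $X$ is a connected noncompact Riemannian manifold without boundary, of dimension at least two, for example a Euclidean domain.

*Test functions* are compactly supported, and Lipschitz in case (M). On graphs, compact means finite and integrals are sums. Since $Q(|u|)\le Q(u)$, we take all test functions nonnegative. A limit *at infinity* is a limit as $x$ leaves every compact set.

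A *weight* is a locally bounded measurable $w\ge0$. We write $w[u]=\int wu^p$, and $Q-w$ for the form with potential $V-w$. We call $w$ a *Hardy weight* if $Q-w\ge0$. A nonnegative form is *subcritical* if it has a nonzero Hardy weight, and *critical* otherwise.

A Hardy weight $w$ is *critical* if $Q-w$ is critical, so that $w$ cannot be increased anywhere. Then $Q-w$ has a ground state $h>0$, unique up to a factor (Proposition 2). If $w[h]<\infty$, then $w$ is *positive-critical* and $h$ is an extremal of the inequality. If $w[h]=\infty$, then $w$ is *optimal*. This is the standard notion [DFP, DKP]. The *Hardy constant at infinity* of a weight $W$ is
$$\lambda_\infty(Q,W)=\sup\{\lambda\ge0:\text{ for some compact }K,\ Q(u)\ge\lambda W[u]\text{ whenever }u|_K=0\}.$$

### Previous results

Agmon [Ag] asked for Hardy weights that are as large as possible. Devyver, Fraas and Pinchover [DFP] constructed optimal weights for linear elliptic operators.

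In case (M) with $p\neq2$, Devyver and Pinchover [DP] treated $V=0$, assuming a $p$-harmonic function with suitable limits at infinity. Versano [Ve], Hou [Ho], and Das, Keller and Pinchover [DKP] allowed certain potentials. The theorem of [DKP] needs a Green potential $G$ for the operator with potential $(p')^{p-1}V$ such that $G\to0$, $\int V^-G^{p-1}<\infty$ and $\int VG^{p-1}\le0$.

On graphs, the constructions of Keller, Pinchover and Pogorzelski [KPP] for $p=2$ and of Fischer [F2] for (S) need proper superharmonic functions of bounded oscillation. There is also a graph version of [DKP]. Hake, Keller and Pogorzelski [HKP2] removed all assumptions for $p=2$, $V=0$, and gave a sufficient condition for $V\neq0$. For $p\ne2$, the first example that is not locally finite was the fractional $p$-Laplacian on $\mathbb Z$, due to Fischer and Nietschmann [FN].

For (B), Bogdan, Gupta, Kaleta and Szczukiewicz [BGKS] set out to find an $L^p$ analogue of the theory in [KPP]. They proved a general ground-state representation and found critical weights in two one-dimensional examples. Their paper is our starting point.

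These works obtain the asymptotics of an optimal weight, when they do, from detailed knowledge of a particular positive function.

### New results

**Theorem A.** *Let $Q$ be any subcritical form of type (B), (S) or (M).*

1. *$Q$ has a strictly positive optimal Hardy weight. Every noncritical Hardy weight lies below one.*
2. *Let $W$ be a weight and $0\le\Lambda<\infty$. There is an optimal Hardy weight $\theta W$ with $\theta\to\Lambda$ at infinity if and only if $\lambda_\infty(Q,W)=\Lambda$. Given $\varepsilon>0$, one can then take $0<\theta\le\Lambda+\varepsilon$, with $\theta$ smooth in case (M).*
3. *Let $W$ be a Hardy weight such that no $\lambda W$ with $\lambda>1$ is a Hardy weight. Then exactly one of the following holds: $W$ is positive-critical; or for every $\varepsilon>0$ there is an optimal weight $\theta W$ with $1\le\theta\le1+\varepsilon$ and $\theta\to1$.*

To our knowledge, parts 2 and 3 are new even for $p=2$. Part 3 shows that the improvement of Hardy's weight $1/(4n^2)$ in [KPP] is an instance of a general principle. For example, on a bounded convex domain with $V=0$, the weight $(p'\operatorname{dist}(x,\partial X))^{-p}$ is sharp [MMP] and noncritical [Ti]. It therefore has an optimal improvement with the same boundary asymptotics.

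The factor $\theta$ is built inductively, and we obtain no rate for its convergence. On graphs without a potential there is also a closed formula. Throughout, put
$$q=2\ \text{ in case (B)},\qquad q=p\ \text{ in case (S)}.$$

**Theorem B.** *Let $Q$ be subcritical of type (B) or (S), with $V=0$. Let $G$ be the Green function of $\Delta_q$ with any pole. Then the following weight is optimal:*
$$\text{(B)}\quad \frac1{p'}\frac{\Delta_2G^{1/p}}{G^{1/p}}+\frac1p\frac{\Delta_2G^{1/p'}}{G^{1/p'}},\qquad\qquad\text{(S)}\quad\frac{\Delta_pG^{1/p'}}{G^{(p-1)/p'}} .$$

Next we show that the construction of [BGKS] accounts for all Hardy inequalities of type (B). Let $\mathcal E_p$ be the form (B) with $V=0$. Call $h>0$ *admissible* if $\sum_yk(x,y)(h(y)+h(y)^{p-1})<\infty$ for all $x$, and put
$$w_h=\frac1{p'}\frac{\Delta_2h}{h}+\frac1p\frac{\Delta_2h^{p-1}}{h^{p-1}},\qquad c_h(x,y)=k(x,y)\big(h(x)^{p-1}h(y)+h(x)h(y)^{p-1}\big).$$

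**Theorem C.** *Let $w:X\to\mathbb R$. Then $\mathcal E_p-w\ge0$ if and only if $w\le w_h$ for some admissible $h$. The form $\mathcal E_p-w$ is critical if and only if $w=w_h$ for an admissible $h$ such that the network with conductances $c_h$ is recurrent.*

When $\deg$ and $w$ are bounded, the first statement and [BGKS, §2.4] characterize the potentials for which $e^{-t(\Delta_2-w)}$ is contractive on $\ell^p$.

Finally, $\lambda_\infty$ can often be computed by scaling, with no information about Green functions.

**Corollary D.** *Let $X=\mathbb Z^d$ and $V=0$. In each case below there is a strictly positive optimal Hardy weight $w$ with the stated behaviour as $|x|\to\infty$.*

1. *For (S) with unit nearest-neighbour conductances and $p<d$: $\ w(x)\sim\big(\frac{d-p}p\big)^p\|x\|_{p'}^{-p}$.*
2. *For (S) with any nearest-neighbour conductances between two positive constants and $p<d$: $\ w(x)\sim c|x|^{-p}$ for some $c>0$.*
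3. *For (B) or (S) with $k(x,y)=\kappa(x-y)>0$ for $x\ne y$, where $\kappa(z)\sim|z|^{-d-\alpha}$ and $0<\alpha<\min(d,q)$: $\ w(x)\sim C_*|x|^{-\alpha}$. Here $C_*$ is the sharp constant of the corresponding inequality on $\mathbb R^d$.*

The constant $C_*$ was computed in [FS] for (S) and in [BJLP] for (B). For $p=2$, part 1 is in [KPP], and part 3 for the fractional Laplacian is in [HKP1]. In the setting of part 2 with $p=2$, Keller and Lemm [KL] proved inverse-square behaviour for averages of the weight built from the Green function.

## 2. Convexity and ground states

Put $m=\max(p,2)$ and $\gamma=\min(1/p,1/p')$. The constants implicit in $\lesssim$ and $\asymp$ depend only on $p$.

A *density* is a function $\rho=u^p$ with $u$ a test function, and we set $I(\rho)=Q(u)$. Sums of densities are densities. Using convexity in the variable $u^p$ is a classical idea; see [BF].

On a graph, $I(\rho)=\sum_ek_ef(\rho(x),\rho(y))+\sum V\rho$ and $\partial_af(a,b)=\psi(b/a)$, where
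$$\begin{aligned}
\text{(B)}\quad&f(a,b)=a+b-a^{1/p}b^{1/p'}-a^{1/p'}b^{1/p},&&\psi(t)=1-\tfrac1pt^{1/p'}-\tfrac1{p'}t^{1/p},\\
\text{(S)}\quad&f(a,b)=|a^{1/p}-b^{1/p}|^p,&&\psi(t)=(1-t^{1/p})^{\langle p-1\rangle}.
\end{aligned}$$
In both cases $\psi$ decreases from $\psi(0)=1$ to $-\infty$, and $\psi(1)=0$. Since $f$ is homogeneous of degree one, it follows that $f$ is convex. Put $g(a,b)=a+b-f(a,b)\ge0$. For $a,b>0$ and $r,s\ge0$ define
$$F_{a,b}(r,s)=f(ar,bs)-\psi(b/a)\,ar-\psi(a/b)\,bs .$$
We have subtracted the tangent plane of $f$ at $(a,b)$. Hence $F_{a,b}$ is convex, homogeneous of degree one, nonnegative, and zero on the diagonal.

The next lemma is a form of the simplified energy estimates of [PTT, F1].

**Lemma 1.** *For $a,b>0$ there is a continuous, strictly increasing $\Phi=\Phi_{a,b}$ on $[0,\infty)$ with $\Phi(0)=0$, $\Phi(1)\asymp g(a,b)$ and $\Phi(\lambda t)\le\lambda^m\Phi(t)$ for $\lambda\ge1$, such that*
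$$F_{a,b}(r,s)\asymp(r\vee s)\,\Phi\Big(\frac{|r-s|}{r\vee s}\Big).\tag{1}$$
*Moreover $g(ta,b)\lesssim t^\gamma g(a,b)$ for $0\le t\le1$.*

*Proof.* In case (B),
$$F_{a,b}(r,s)=a^{1/p}b^{1/p'}\Big(\frac rp+\frac s{p'}-r^{1/p}s^{1/p'}\Big)+a^{1/p'}b^{1/p}\Big(\frac r{p'}+\frac sp-r^{1/p'}s^{1/p}\Big).$$
Each bracket is positive off the diagonal and vanishes there to exactly second order. By homogeneity it is $\asymp(r-s)^2/(r\vee s)$. Take $\Phi(t)=g(a,b)t^2$. The bound on $g$ is clear.

In case (S), assume by symmetry that $b=\tau^pa$ with $0<\tau\le1$, and take
$$\Phi(t)=a\,\tau t^2(1-\tau+\tau t)^{p-2}.\tag{2}$$
Then $t\Phi'/\Phi$ lies between $2$ and $p$. By homogeneity assume $a=1$. For $\frac12\le r\le2$, the estimate $|(y+z)^{\langle p-1\rangle}-y^{\langle p-1\rangle}|\asymp|z|(|y|+|z|)^{p-2}$ gives
$$|\partial_rF(r,1)|=\big|(1-\tau r^{-1/p})^{\langle p-1\rangle}-(1-\tau)^{p-1}\big|\asymp\Phi'(|r-1|).$$
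Integration proves (1) for $\frac12\le r/s\le2$. Next,
$$F(1,0)=1-(1-\tau)^{p-1}\asymp\tau,\qquad F(0,1)=\tau\big(\tau^{p-1}+(1-\tau)^{p-1}\big)\asymp\tau .$$
For $r\le s/2$, convexity gives $sF(\frac12,1)\le F(r,s)\le sF(0,1)$, and both bounds are $\asymp s\tau=s\Phi(1)$. The case $s\le r/2$ is the same.

Finally, $g(1,\tau^p)=F(1,0)+F(0,1)\asymp\tau$. Thus $g(a,b)\asymp(a\wedge b)^{1/p}(a\vee b)^{1/p'}$, which gives the remaining claims. ∎

Taking $a=b=1$ in (1) gives
$$f(r,s)\asymp|r^{1/q}-s^{1/q}|^q.\tag{3}$$

For $h>0$ on a graph, put
$$\omega_h(x)=V(x)+\sum_yk(x,y)\,\psi\big(h(y)^p/h(x)^p\big)\in[-\infty,\infty).$$
This equals $V+w_h$ in case (B) and $V+\Delta_ph/h^{p-1}$ in case (S). Call $h$ a *supersolution* if $\omega_h\ge0$. If $\omega_h$ is finite everywhere, the definition of $F$ gives
$$Q(u)=\sum_X\omega_hu^p+R_h(u),\qquad R_h(u)=\sum_ek_e\,F_{h(x)^p,h(y)^p}\Big(\frac{u(x)^p}{h(x)^p},\frac{u(y)^p}{h(y)^p}\Big)\ge0.\tag{4}$$
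The sums converge absolutely, since $\psi\le1$ and $u$ has finite support. In case (B), (4) is the representation of [BGKS].

**Proposition 2.** *Let $Q\ge0$ be of type (B), (S) or (M). Then $Q$ has a positive supersolution, and the following hold.*

* *(a) If $Q$ is subcritical, then $\int_Ku^p\le C_KQ(u)$ for every compact $K$ and all test functions $u$.*
* *(b) If $Q$ is critical, its positive supersolution $h$ is unique up to a factor and is called the ground state. There are test functions $u_n\le h$ with $u_n\to h$ a.e. and $Q(u_n)\to0$.*

*Proof.* In case (M), supersolutions are understood weakly, and this is the known ground-state alternative: see [PT, PP] for domains and [BMR] for manifolds. The ground state is a positive $C^1$ solution. Picone's identity gives $Q(u\wedge h)\le Q(u)$, so we can arrange $u_n\le h$.

Case (S) is due to Fischer [F1]. The following proof covers (B) as well.

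Exhaust $X$ by increasing finite connected sets $X_n$, and let $\rho_n$ minimize $I$ among probability densities supported in $X_n$. Then $\rho_n>0$ on $X_n$. Otherwise some edge in $X_n$ has $\rho_n(x)=0<\rho_n(y)$, and the derivative of $I$ in the direction $1_x$ is $-\infty$.

The Euler–Lagrange equation, whose multiplier is $I(\rho_n)\geq0$, gives
$$\sum_yk(x,y)\big(1-\psi(\rho_n(y)/\rho_n(x))\big)\le V(x)+\deg x\qquad(x\in X_n).$$
All terms are nonnegative. So along each edge the ratio $\rho_n(y)/\rho_n(x)$ is eventually bounded above and away from zero. After normalization at one vertex, a subsequence converges pointwise to some $h^p>0$. Fatou's lemma gives $\omega_h\ge0$.

If every vertex $x$ satisfies an inequality $u(x)^p\le C_xQ(u)$, then $Q$ is subcritical and (a) holds. Otherwise there are a vertex $o$ and test functions with $u_n(o)=1$ and $Q(u_n)\to0$. Let $h$ be any positive supersolution with $h(o)=1$. By (4), $R_h(u_n)\to0$. By (1) and connectedness, $u_n\to h$ pointwise, so $h$ is unique. By Fatou's lemma every Hardy weight vanishes, including $\omega_h$. Thus $Q=R_h$ is critical. Finally, $F(r\wedge1,s\wedge1)\le F(r,s)$ by convexity, so we may replace $u_n$ by $u_n\wedge h$. ∎

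**Proof of Theorem C.** Apply (4) and Proposition 2 with $V=-w$. This gives the first equivalence. If $\mathcal E_p-w$ is critical, its Hardy weight $w_h-w$ vanishes. By Lemma 1, for finitely supported $\xi\ge0$,
$$(\mathcal E_p-w_h)(h\xi^{2/p})\asymp\sum_ec_h(x,y)\,|\nabla\xi|^2 .$$
Hence $\mathcal E_p-w_h$ is critical exactly when the right side has infimum zero subject to $\xi(o)=1$ at a fixed vertex $o$. This is recurrence of the network. ∎

## 3. Nonlinear localization

When $V$ has a negative part, $Q$ need not control the gradient energy. The error caused by a fixed cutoff then cannot simply be absorbed into $Q$. We let the cutoff depend on the function being cut, and we measure the error by the *convexity defect*
$$D(\rho,\eta)=I(\rho)+I(\eta)-I(\rho+\eta)\ge0,$$
which does not depend on $V$.

Fix Lipschitz functions $\vartheta_1,\vartheta_2:[0,\infty)\to[0,1]$ with
$$\vartheta_1^m+\vartheta_2^m=1,\qquad\vartheta_2=0\text{ on }[0,\tfrac12],\qquad\vartheta_1=0\text{ on }[1,\infty).$$
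For example, divide the vector $((1-t)_+,(t-\frac12)_+)$ by its $\ell^m$ norm.

**Theorem 3 (localization inequality).** *Let $\rho,\eta$ be densities and $r=\rho/(\rho+\eta)$, with $0/0=0$. For $j\ge1$ write $\rho=\rho_{j,1}+\rho_{j,2}$, where $\rho_{j,i}=\rho\,\vartheta_i(2^jr)^m$. Then the $\rho_{j,i}$ are densities, and*
$$\sum_{j\ge1}D(\rho_{j,1},\rho_{j,2})\le C_p\,D(\rho,\eta).$$

*Proof on graphs.* We compare the contributions of one edge $\{x,y\}$, omitting the factor $k_e$. Let $a,b$ be the values of $\rho+\eta$ at $x,y$. If $ab=0$, the edge contributes nothing to either side, because $f(t,0)=t$.

Otherwise write $F=F_{a,b}$, and let $r,s$ denote the values of the ratio at $x,y$. By symmetry assume $r\le s$. Linear terms cancel in $D$. So the edge contributes
$$F(r,s)+F(1-r,1-s)\ge F(r,s)$$
to $D(\rho,\eta)$, and it contributes
$$d_j=\sum_{i=1}^2F\big(r\vartheta_i(2^jr)^m,\ s\vartheta_i(2^js)^m\big)-F(r,s)$$
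to the $j$th term on the left.

Since $f(t,t')\le t+t'$, we have $0\le d_j\le g(ar,bs)$. In particular all $d_j$ vanish if $r=0$. Also $d_j=0$ unless $1/(2s)<2^j<1/r$. Thus at most $2+\log_2(s/r)$ terms are nonzero.

*Suppose $0<r\le s/2$.* By Lemma 1,
$$d_j\le g(ar,bs)\lesssim(r/s)^\gamma\,s\,g(a,b)\lesssim(r/s)^\gamma F(r,s).$$
Since $t^\gamma(2+\log_2(1/t))$ is bounded on $(0,1]$, we get $\sum_jd_j\lesssim F(r,s)$.

*Suppose $s/2<r\le s$.* At most three terms are nonzero, and for them $2^js<2$. Fix such a $j$ and an index $i$. Put
$$t=1-r/s,\qquad\alpha=\vartheta_i(2^jr),\qquad\beta=\vartheta_i(2^js),\qquad\mu=\alpha\vee\beta .$$
We may assume $\mu>0$. Since $|\alpha-\beta|\lesssim t$, we have
$$r\alpha^m\vee s\beta^m\asymp s\mu^m,\qquad|r\alpha^m-s\beta^m|\lesssim s\mu^{m-1}t .$$
Lemma 1 now gives
$$F(r\alpha^m,s\beta^m)\lesssim s\mu^m\Phi(t/\mu)\le s\Phi(t)\asymp F(r,s).$$
Again $\sum_jd_j\lesssim F(r,s)$. Summing over the edges proves the theorem.

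*Proof in case (M).* Since $m\ge p$, each $\rho_{j,i}^{1/p}$ is a homogeneous Lipschitz function of $(\rho^{1/p},\eta^{1/p})$. Hence it is a test function.

The integrands of both sides vanish a.e. on $\{\rho=0\}$, so we work on $\{\rho>0\}$. Let $h=(\rho+\eta)^{1/p}$. For $z$ equal to $r$, $1-r$ or $z_{j,i}=r\vartheta_i(2^jr)^m$, put
$$F[z]=|\nabla(hz^{1/p})|^p-z|\nabla h|^p-h|\nabla h|^{p-2}\nabla h\cdot\nabla z .$$
The subtracted terms are linear in $z$. So the integrand of $D(\rho,\eta)$ is $F[r]+F[1-r]$, and that of the $j$th term is $F[z_{j,1}]+F[z_{j,2}]-F[r]$.

We have $F[z]=0$ a.e. on $\{z=0\}$. On $\{z>0\}$ use the standard estimate (see [PTT])
$$|\xi+\zeta|^p-|\xi|^p-p|\xi|^{p-2}\xi\cdot\zeta\asymp|\zeta|^2(|\xi|+|\zeta|)^{p-2}$$
with $\xi=\nabla h$ and $\zeta=h\nabla z/(pz)$. It gives
$$F[z]\asymp z\,\Phi(|\nabla z|/z),\qquad\Phi(t)=(ht)^2(|\nabla h|+ht)^{p-2}.$$
This $\Phi$ is also increasing and satisfies $\Phi(\lambda t)\le\lambda^m\Phi(t)$ for $\lambda\ge1$.

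At a given point only those $j$ with $\frac12\le2^jr\le1$ contribute, and there are at most two. For them put $\mu=\vartheta_i(2^jr)$, so that $|\nabla z_{j,i}|\lesssim\mu^{m-1}|\nabla r|$. Where $\mu>0$,
$$F[z_{j,i}]\lesssim r\mu^m\,\Phi\Big(\frac{|\nabla r|}{\mu r}\Big)\lesssim F[r].$$
Integration finishes the proof. ∎

It follows that Hardy inequalities on two sets with a large overlap can be glued with almost no loss. The overlap does not depend on the weight.

**Proposition 4 (gluing).** *Let $Q$ be subcritical, $K$ compact and $\varepsilon>0$. There is a compact $L\supset K$ with the following property. Suppose a weight $w$ satisfies $w[u]\le Q(u)$ for all test functions vanishing outside $L$, and for all test functions vanishing on $K$. Then $w[u]\le(1+\varepsilon)Q(u)$ for all test functions.*

*Proof.* Assume $\varepsilon\le1$. By Proposition 2(a), $I(\rho)>0$ for $\rho\neq0$. It therefore suffices to split each density with $I(\rho)=1$ into finitely many densities of total energy at most $1+\varepsilon$, each vanishing outside $L$ or on $K$.

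*Step 1.* Let a compact $K'\supset K$ and a number $M>0$ be given. Fix an integer $N\ge4C_p/\varepsilon$ and put $T=2^{N+1}M$. Let
$$c=\inf\{I(\eta):\eta\text{ a density},\ \eta\ge T\text{ on }K'\}\in[0,\infty).$$
Choose such an $\eta$ with $I(\eta)\le c+1$, and set $L=\operatorname{supp}\eta$.

If $I(\rho)=1$, then $\rho+\eta$ also competes in this infimum. Hence
$$D(\rho,\eta)\le1+(c+1)-c=2 .$$
By Theorem 3, for some $j\le N$ the densities $\rho_i=\rho_{j,i}$ satisfy
$$I(\rho_1)+I(\rho_2)\le1+\varepsilon/2.\tag{5}$$
Here $\rho_1=0$ outside $L$. Also $\rho_2=0$ on $K'\cap\{\rho\le M\}$, because $r\le2^{-N-1}$ there.

On a graph, take $K'=K$ and $M=C_K$ from Proposition 2(a). Then $\rho_2=0$ on $K$, and the proof is complete.

*Step 2: case (M).* For $\zeta\in C_c^\infty(X)$ with $0\le\zeta\le1$, convexity gives
$$|\nabla((1-\zeta^p)u)|^p\le(1-\zeta^p)|\nabla u|^p+p^p|\nabla\zeta|^pu^p .$$
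Therefore
$$0\le Q((1-\zeta^p)u)\le Q(u)-\int\zeta^p|\nabla u|^p+C\int_{\operatorname{supp}\zeta}u^p .$$
With Proposition 2(a), this shows that $\{u:Q(u)\le2\}$ is bounded in $W^{1,p}_{\rm loc}$. By Rellich's theorem it is relatively compact in $L^p_{\rm loc}$.

Choose Lipschitz $\chi_1,\chi_2\ge0$ with $\chi_1^p+\chi_2^p=1$, $\chi_2=0$ on $K$, and $K'=\operatorname{supp}\chi_1$ compact. By the compactness just proved,
$$\delta(M):=\sup_{I(\rho)=1}\int_{K'\cap\{\rho>M\}}\rho\longrightarrow0\qquad(M\to\infty).$$
Apply Step 1 and put $v=\rho_2^{1/p}$. Then $\int_{K'}v^p\le\delta(M)$, and $Q(v)\le2$ by (5). So $A=\|\nabla v\|_{L^p(K')}$ is bounded independently of $\rho$ and $M$. Minkowski's inequality gives
$$Q(\chi_1v)+Q(\chi_2v)-Q(v)\le\big(A+C\delta(M)^{1/p}\big)^p-A^p,$$
where $C$ depends only on $p,\chi_1,\chi_2$. Fix $M$ so large that the right side is at most $\varepsilon/2$ for all $\rho$. Then $\rho=\rho_1+\chi_1^p\rho_2+\chi_2^p\rho_2$ is the required splitting. ∎

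## 4. Proof of Theorem A

Fix a nonzero compactly supported weight $\phi$. We use three simple facts about a subcritical $Q$.

* **(F1)** If $w$ is a Hardy weight and $0\le t<1$, then $Q-tw\ge(1-t)Q$ is subcritical.
* **(F2)** Every compactly supported weight has a positive multiple that is a Hardy weight, by Proposition 2(a).
* **(F3)** If $w_0$ is a Hardy weight and $w$ is optimal for $Q-w_0$, then $w_0+w$ is optimal for $Q$.

**Lemma 5.** *If $Q$ is subcritical and $0\le\mu<\lambda_\infty(Q,W)$, then $Q-\mu W1_{X\setminus L}$ is subcritical for all sufficiently large compact $L$.*

*Proof.* Choose $\mu'>\mu$ and a compact $K$ such that $Q(u)\ge\mu'W[u]$ whenever $u|_K=0$. Choose $\varepsilon>0$ with $(1+\varepsilon)\mu<\mu'$. Apply Proposition 4 to $\mu'W1_{X\setminus L}$, and then (F1). ∎

**Lemma 6.** *If $Q_0$ is critical with ground state $h$ and $\lambda_\infty(Q_0,W)>0$, then $W[h]<\infty$. Consequently, every optimal Hardy weight $w$ of a form $Q$ has $\lambda_\infty(Q,w)=1$.*

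*Proof.* The form $Q_0+\phi$ is subcritical. By Lemma 5 it has a Hardy weight $\mu W1_{X\setminus L}$ with $\mu>0$. Testing with the sequence from Proposition 2(b) and using Fatou's lemma gives $\mu\int_{X\setminus L}Wh^p\le\phi[h]<\infty$. For the second claim take $Q_0=Q-w$ and $W=w$. ∎

For earlier versions of the second claim see [KP, FN]. The next lemma lets us force $w[h]=\infty$ by conditions on compact sets.

**Lemma 7.** *Let $w$ be a noncritical Hardy weight and $N>0$. For all sufficiently large compact $L$ the following holds. If $\tilde w$ is a critical Hardy weight that equals $w$ on $L$, then its ground state satisfies $\tilde w[h]\ge N\phi[h]$.*

*Proof.* By (F2), $w+c\phi$ is a Hardy weight for some $c>0$. Take $L$ from Proposition 4, with $K=\operatorname{supp}\phi$ and $\varepsilon=c/N$. The weight $\tilde w+c\phi$ agrees with the Hardy weight $w+c\phi$ on $L$, and with the Hardy weight $\tilde w$ outside $K$. Proposition 4 therefore gives
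$$c\,\phi[u]\le(1+\varepsilon)(Q-\tilde w)(u)+\varepsilon\,\tilde w[u].$$
Insert the sequence $u_n\le h$ from Proposition 2(b). In the limit, $c\,\phi[h]\le\varepsilon\,\tilde w[h]$. ∎

### Part 2: necessity

Suppose $\theta W$ is optimal and $\theta\to\Lambda$. By Lemma 6, $\lambda_\infty(Q,\theta W)=1$. If $\Lambda>0$, this says $\lambda_\infty(Q,W)=\Lambda$. If $\Lambda=0$, then $\lambda_\infty(Q,W)=0$, since otherwise $\lambda_\infty(Q,\theta W)=\infty$.

### Part 2: construction

Let $\lambda_\infty(Q,W)=\Lambda$ and $t_j=(1-2^{-j})\Lambda$. A *cutoff* is a compactly supported function with values in $[0,1]$, smooth in case (M).

We construct functions $0=\theta_0\le\theta_1\le\cdots$, increasing compact sets $L_j$ whose interiors exhaust $X$, and test functions $u_j$. With $Q_j=Q-\theta_jW$, they will satisfy:

* **(i)** $Q_j$ is subcritical, $\theta_j=t_j$ outside $L_j$, and $L_j$ has the property in Lemma 7 for $w=\theta_jW$ and $N=j+1$.
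* **(ii)** $\theta_{j+1}=\theta_j$ on $L_j$, and $t_j\le\theta_{j+1}\le\Lambda+2^{-j}\varepsilon$ outside $L_j$.
* **(iii)** $\phi[u_j]=1$ and $Q_{j+1}(u_j)<2^{-j}$.

Suppose $Q_j$ is subcritical and $\theta_j=t_j$ near infinity, as is true for $j=0$. Choose $L_j$ large enough for (i), containing the previous set and the $j$th member of a fixed exhaustion.

We have $\lambda_\infty(Q_j,W)=\Lambda-t_j$. By Lemma 5, there is a cutoff $\chi$ equal to $1$ on $L_j$ such that
$$Q'=Q_j-(t_{j+1}-t_j)(1-\chi)W$$
is subcritical. If $\Lambda=0$, then simply $Q'=Q_j$.

Since $\lambda_\infty(Q',W)=\Lambda-t_{j+1}$, some test function $v$ with support disjoint from $L_j$ satisfies
$$Q'(v)<(\Lambda-t_{j+1}+2^{-j}\varepsilon)\,W[v].$$
Choose a cutoff $\beta$ equal to $1$ on $\operatorname{supp}v$ and to $0$ on $L_j$. Let $s_*=\sup\{s:Q'-s\beta W\ge0\}$. By (F2) and the choice of $v$,
$$0<s_*<\Lambda-t_{j+1}+2^{-j}\varepsilon .$$

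The form $Q'-s_*\beta W$ is nonnegative. It is critical, since otherwise (F2) would allow a larger $s$. Hence some $u_j$ has $\phi[u_j]=1$ and $(Q'-s_*\beta W)(u_j)<2^{-j}$. This strict inequality persists when $s_*$ is replaced by some $s\in(0,s_*)$. Set
$$\theta_{j+1}=\theta_j+(t_{j+1}-t_j)(1-\chi)+s\beta .$$
Then (ii) and (iii) hold, $\theta_{j+1}=t_{j+1}$ near infinity, and $Q_{j+1}$ is subcritical by (F1). This completes the induction.

Let $\theta=\lim\theta_j$ and $w=\theta W$. By (ii), $\theta=\theta_j$ on $L_j$. So $w$ is a Hardy weight, and $\theta$ is smooth in case (M). On $L_{j+1}\setminus L_j$ we have $t_j\le\theta\le\Lambda+2^{-j}\varepsilon$. Thus $\theta\to\Lambda$ and $0\le\theta\le\Lambda+\varepsilon$.

By (iii), $(Q-w)(u_j)\to0$ while $\phi[u_j]=1$. So $w$ is critical by (F2). By (i), its ground state satisfies $w[h]\ge(j+1)\phi[h]$ for every $j$. Hence $w$ is optimal.

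It remains to make $\theta$ strictly positive. Take a locally finite partition of unity $(\chi_n)_{n\ge2}$ consisting of cutoffs. By (F2), choose $c_n\in(0,\varepsilon]$ such that $c_n\chi_nW$ is a Hardy weight. Put $\theta_*=\sum_{n\ge2}2^{-n}c_n\chi_n$. Then $0<\theta_*\le\varepsilon$, $\theta_*\to0$, and $Q-\theta_*W\ge Q/2$. Also $\lambda_\infty(Q-\theta_*W,W)=\Lambda$. Apply the construction to $Q-\theta_*W$ and use (F3). The resulting factor is positive and at most $\Lambda+2\varepsilon$, and $\varepsilon$ was arbitrary.

### Part 1

Let $w_0$ be a noncritical Hardy weight, for instance $0$. Choose nonzero test functions $v_n$ with disjoint supports that leave every compact set. Choose a strictly positive weight $W$ with $W[v_n]\ge Q(v_n)$ for all $n$. Then $\lambda_\infty(Q-w_0,W)\le1$. Apply part 2 to $Q-w_0$ and use (F3).

### Part 3

If $W$ is critical, there is no larger Hardy weight, and $W$ is either positive-critical or optimal. So exactly one alternative holds, with $\theta=1$ in the second.

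Suppose $Q-W$ is subcritical. If $\lambda_\infty(Q-W,W)>0$, then Lemma 5 and (F2) give Hardy weights $cW1_{X\setminus L}$ and $cW1_L$ for $Q-W$, with $c>0$. Averaging gives $Q-(1+c/2)W\ge0$, contrary to the hypothesis. Hence $\lambda_\infty(Q-W,W)=0$. Apply part 2 to $Q-W$ with $\Lambda=0$ and use (F3). ∎

## 5. Proof of Theorem B

We use logarithmic cutoffs of the Green function, as [HKP2] does for $p=2$.

Let $E(\xi)=\sum_ek_e|\nabla\xi|^q$. By (3) and Proposition 2(a), $|\xi(x)|^q\le C_xE(\xi)$ for finitely supported $\xi$. The completion $\mathcal D_0$ of these functions in the norm $E^{1/q}$ is therefore a uniformly convex space of functions on $X$. By weak compactness, it is stable under composition with Lipschitz maps that fix $0$.

Up to a positive factor, which does not affect the weights, the Green function $G$ with pole $o$ is the minimizer of $E$ in $\mathcal D_0$ subject to $G(o)=1$. Truncation gives $0\le G\le1$, and
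$$\sum_ek_e(\nabla G)^{\langle q-1\rangle}\nabla\xi=E(G)\,\xi(o)\qquad(\xi\in\mathcal D_0),\tag{6}$$
where $E(G)>0$. Thus $\Delta_qG\ge0$, and $G>0$ by connectedness.

Define $h$ by $h^p=G^{q-1}$. The weight in Theorem B is $w=\omega_h$. For $0<a\le1$, concavity gives
$$G(x)^a-G(y)^a\ge aG(x)^{a-1}(G(x)-G(y)),$$
so $\Delta_qG^a\ge0$. Hence $w\ge0$, and $Q-w=R_h\ge0$ by (4).

**Criticality.** On an edge $e$, let $G_-\le G_+$ be the values of $G$, and put $\sigma=G_-/G_+$. Let $\Phi_e$ be the function from Lemma 1 for the values of $h^p$. By its proof,
$$\text{(B)}\ \ \Phi_e(t)\le2G_+\sigma^\gamma t^2,\qquad\text{(S)}\ \ \Phi_e(t)=G_+^{p-1}\tau t^2(1-\tau+\tau t)^{p-2},\quad\tau=\sigma^{1/p'}.$$
Note that $\tau\le\sigma^\gamma$ and $1-\tau\asymp1-\sigma$.

In both cases $\Phi_e(t)\lesssim t^q+|\nabla G|^q$. Indeed, in case (S) we have $\Phi_e(t)\le t^p$ if $p\le2$, and $\Phi_e(t)\le t^2(|\nabla G|+t)^{p-2}$ if $p>2$. By generalized dominated convergence,
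$$J(\xi)=\sum_ek_e\Phi_e(|\nabla\xi|)$$
is continuous on $\mathcal D_0$.

Let $\xi_n=(1+n^{-1}\log G)_+\in\mathcal D_0$. On each edge, $t=|\nabla\xi_n|$ satisfies
$$\sigma^\gamma t\le n^{-1}\sigma^\gamma\log(1/\sigma)\le\frac{1-\sigma}{\gamma n}.$$
In both cases this gives $\Phi_e(t)\lesssim n^{-1}|\nabla G|^{q-1}t$. Since $\nabla G\,\nabla\xi_n\geq0$, (6) yields $J(\xi_n)\lesssim E(G)/n$.

By density and truncation, there are finitely supported $0\le\xi_n'\le1$ with $\xi_n'(o)\to1$ and $J(\xi_n')\to0$. For any finitely supported $0\le\xi\le1$, Lemma 1 gives $R_h(h\xi^{m/p})\lesssim J(\xi)$. To see this, let $\mu>0$ be the larger value of $\xi$ on an edge. The edge then contributes at most a constant times
$$k_e\,\mu^m\Phi_e(m|\nabla\xi|/\mu)\lesssim k_e\Phi_e(|\nabla\xi|).$$
By Proposition 2, $Q-w$ is critical with ground state $h$.

**Optimality.** Suppose $w[h]<\infty$. The sequence from Proposition 2(b) for $Q-w$ satisfies $Q(u_n)\le w[h]+o(1)$. Fatou's lemma and (3) give
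$$\sum_ek_e\frac{|\nabla G|^q}{G_+}\asymp\sum_ek_ef(h(x)^p,h(y)^p)<\infty .$$
For $0<t<1$ let $\zeta_t=\min(G/t,1)\in\mathcal D_0$. By concavity $|\nabla\zeta_t|\le|\nabla G|/G_+$. On each edge $\nabla\zeta_t\to0$ as $t\to0$. By dominated convergence, the left side of (6) with $\xi=\zeta_t$ tends to zero. The right side equals $E(G)>0$, a contradiction. ∎

## 6. Proof of Corollary D

Let $W$ be the relevant power weight, with $W(0)=1$. We show that $\lambda_\infty(Q,W)$ equals the stated constant, which is positive and finite. Then $Q$ is subcritical: otherwise its ground state would be constant, and Lemma 6 would give $\sum W<\infty$, which is false. The corollary then follows from Theorem A(2).

For a function $u$ on $\mathbb Z^d$, write $\bar u(x)=u(\lfloor x\rfloor)$ for $x\in\mathbb R^d$. Constants $C$ may now depend on $d$ and the kernel.

### Parts 1 and 2

Put $N(x)=\|x\|_{p'}$. We have $\operatorname{div}(xN^{-p})=(d-p)N^{-p}$ and $|x\cdot\nabla U|\le N(\sum_i|\partial_iU|^p)^{1/p}$. Integration by parts and Hölder's inequality give
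$$\int\sum_i|\partial_iU|^p\ge\Big(\frac{d-p}p\Big)^p\int\frac{|U|^p}{N^p},\qquad U\in\operatorname{Lip}_c(\mathbb R^d\setminus\{0\}).$$
The constant is sharp. Indeed $\sum_i|\partial_iN|^p=1$, so for functions of $N$ this is the classical radial Hardy inequality. Testing $Q$ with $U(x/n)$, for $U\in C_c^1(\mathbb R^d\setminus\{0\})$ and $n\to\infty$, gives $\lambda_\infty\le((d-p)/p)^p$.

Conversely, let $u$ vanish on $\{|x|\le R\}$, and let $U$ be its multilinear interpolant. Jensen's inequality on each unit cube gives $\int\sum_i|\partial_iU|^p\le Q(u)$. Also $\int|U-\bar u|^p\le CQ(u)$. Hence, for large $R$,
$$(1-C/R)\,W[u]^{1/p}\le\|\bar u/N\|_{L^p}\le\Big(\frac p{d-p}+\frac CR\Big)Q(u)^{1/p}.$$
This proves part 1. In part 2, the form and the weight $|x|^{-p}$ are comparable to those of part 1, so $0<\lambda_\infty<\infty$.

### Part 3

For $P\ge0$ on $\mathbb R^d$ put
$$S_P(z)=\int f(P(x),P(x+z))\,dx,\qquad I_c(P)=\frac12\int S_P(z)|z|^{-d-\alpha}\,dz .$$
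Then $C_*=\inf I_c(P)/\int P|x|^{-\alpha}$, and $C_*>0$ by [FS, BJLP]. We may restrict this infimum to $P^{1/q}\in\operatorname{Lip}_c(\mathbb R^d\setminus\{0\})$. Indeed, such functions are dense in the positive cone of $\dot W^{\alpha/q,q}$ because $\alpha<d$, and $I_c$ is continuous in $P^{1/q}$ for that norm by (3).

For such $P$, the densities $\rho_n(x)=P(x/n)$ satisfy
$$n^{\alpha-d}I(\rho_n)\to I_c(P),\qquad n^{\alpha-d}\sum W\rho_n\to\int P|x|^{-\alpha}.$$
These are Riemann sums, controlled near the diagonal by (3) and $\alpha<q$. Hence $\lambda_\infty\le C_*$.

Conversely, let the density $\rho$ vanish on $\{|x|\le R\}$. With $\Pi(z)=\prod_i(1-|z_i|)_+$, which has integral one,
$$S_{\bar\rho}(z)=\sum_{n\in\mathbb Z^d}\Pi(z-n)\sum_{x\in\mathbb Z^d}f(\rho(x),\rho(x+n)).$$
The assumptions on $\kappa$ give, for $T,\ell\ge1$,
$$\frac12\int_{|z|>T}\frac{S_{\bar\rho}(z)}{|z|^{d+\alpha}}\,dz\le(1+\varepsilon_T)I(\rho),\qquad\int_{|z|\le2\ell}S_{\bar\rho}(z)\,dz\le C\ell^{d+\alpha}I(\rho),\tag{7}$$
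where $\varepsilon_T\to0$ as $T\to\infty$, independently of $\rho$.

Choose a smooth $b\ge0$ supported in the unit ball with $\int b^q=1$. Put $b_\ell(x)=\ell^{-d/q}b(x/\ell)$ and $P=b_\ell^q*\bar\rho$. Convexity of $f$ gives $S_P\le S_{\bar\rho}$, which controls the region $|z|>T$.

For $|z|\le T$, put $v=\bar\rho^{1/q}$ and $U=P^{1/q}$. Then $U(x)=\|v\,b_\ell(x-\cdot)\|_q$ is Lipschitz. At a point where $c=U(x)>0$,
$$c^{q-1}\nabla U(x)=\int(v(y)^q-c^q)\,(b_\ell^{q-1}\nabla b_\ell)(x-y)\,dy .$$
The bound $|v^q-c^q|\le q|v-c|(v+c)^{q-1}$ and Hölder's inequality give
$$|\nabla U(x)|\le C\|(v-c)\nabla b_\ell(x-\cdot)\|_q .$$
The triangle inequality gives $|v(y)-c|\le\|(v(y)-v)\,b_\ell(x-\cdot)\|_q$. Together these yield
$$|\nabla U(x)|^q\le C\ell^{-q-2d}\iint_{|y-x|,\,|y'-x|\le\ell}|v(y)-v(y')|^q\,dy\,dy' .$$
Integrating and using (3) and (7), we get $\int|\nabla U|^q\le C\ell^{\alpha-q}I(\rho)$. Since $S_P(z)\le C|z|^q\int|\nabla U|^q$, it follows that
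$$I_c(P)\le\big(1+\varepsilon_T+C(T/\ell)^{q-\alpha}\big)I(\rho).$$
Finally, $\int P|x|^{-\alpha}=(1+O(\ell/R))\sum W\rho$ when $R/\ell$ is large. Let $R\to\infty$, then $\ell\to\infty$, then $T\to\infty$. This gives $\lambda_\infty\ge C_*$. ∎
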